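\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[Rate and fidelity for a multilevel atom in a cavity]
{Exact rate--fidelity trade-off for the mixed-state entanglement of a multilevel atom in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $m$-level atom, prepared in an arbitrary mixture of its levels, interacts with cavity modes prepared in Fock states. We express its R\'enyi entanglement of formation, of every order $p>1$, through the spectrum of an explicit $m\times m$ matrix, and prove that this measure is additive with every other bipartite state. This gives, at every entanglement rate, the exact exponent of the best fidelity with which many copies of the state can be prepared. The exponent is positive precisely below the entanglement cost. Atomic and cavity decay are included when the cavity is initially empty. The main tool is a Schatten-norm inequality for any number of block rows, whose derivative at $p=1$ is a recent entropy inequality of Wu. It also shows that the maximal output $p$-norms of all phase-covariant channels are multiplicative.
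\end{abstract}

\pacs{03.67.Mn, 42.50.Pq, 03.65.Yz, 03.67.Hk}

\maketitle

\section{Overview}

The entanglement of a pure atom--field state is fixed by the spectrum of the atomic density matrix. Mixed states are much harder. For the two-level Jaynes--Cummings model they have been studied through lower bounds, negativity and separability criteria \cite{Bose,Akh,Quesada}. Abdel-Aty, Wahiddin and Obada \cite{AWO} considered an $m$-level atom prepared in a mixture of its levels and derived a formula for the atom--field mutual entropy. That quantity includes classical correlations, so it does not determine the entanglement needed to make the state.

The operational quantity is the entanglement cost $E_C$, which is the many-copy limit of the entanglement of formation $E_F$ \cite{HHT}. The limit cannot be dropped in general \cite{Hastings}. Following work on amplitude damping \cite{Tang,OpenAI,Fang}, it has recently been removed for two qubits \cite{Dong} and for all qubit--qudit states \cite{AF}, with related results for channels with a qubit input \cite{QubitInput}. For a multilevel atom the closest result is Wu's block entropy inequality \cite{Wu}, which proves Holevo additivity for phase-covariant channels in any dimension.

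An entropy inequality locates the threshold rate. To find how fast the fidelity decays below the threshold, one needs Schatten norms of all real orders $p>1$. Suitable inequalities are known for two block rows \cite{King,Audenaert,Vuong}, and Fang \cite{Fang} found the strong-converse exponent of the qubit generalized amplitude-damping channel. With more rows, they are known for integer orders \cite{Gao} and for special maps, such as dephasing and depolarization \cite{KingDiag,KingDep}.

Here we prove the required inequality for every number of levels and every real $p\ge1$. It replaces the mutual entropy of \cite{AWO} by a family of additive entanglement measures, and it gives the exact fidelity exponent at every rate. To our knowledge the inequality and the exponent are new. The limiting formula for $E_C$ can also be deduced from \cite{Wu}. Our results concern Fock states of the field; the coherent fields also examined in \cite{AWO} are not covered.

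Section 2 solves the model, with decay in the case of an empty cavity. Section 3 proves the inequality, derives the entanglement formulas and evaluates them in examples. Section 4 lists open questions.

\section{The multi-level system}

The atom has an upper level $|0\rangle$ and lower levels $|1\rangle,\dots,|m-1\rangle$. Mode $j$ drives the transition $0\leftrightarrow j$ with coupling $\lambda_j>0$ and common detuning $\Delta$. After removal of a local free evolution, which does not affect entanglement, the Hamiltonian of \cite{AWO} is
\begin{equation}
\hat H=\Delta|0\rangle\langle0|+\sum_{j=1}^{m-1}\lambda_j\left(|0\rangle\langle j|\hat a_j+|j\rangle\langle0|\hat a_j^\dagger\right).
\end{equation}
The atom starts in $\sum_k\gamma_k|k\rangle\langle k|$ and the field in $|\mathbf n\rangle=|n_1,\dots,n_{m-1}\rangle$.

Let $\mathbf e_j$ denote one photon in mode $j$, and put $\mathbf e_0=0$. Each $\hat a_j^\dagger\hat a_j-|j\rangle\langle j|$ is conserved, so the state at time $t$ is
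\begin{equation}
\rho=\sum_{k=0}^{m-1}\gamma_k|\psi_k\rangle\langle\psi_k|,\qquad
|\psi_k\rangle=\sum_{j=0}^{m-1}u_{jk}|j\rangle|\mathbf n+\mathbf e_j-\mathbf e_k\rangle, \label{state}
\end{equation}
with orthonormal $\psi_k$. Only the transition probabilities $P_{jk}=|u_{jk}|^2$ will matter.

If $k\ge1$ and $n_k=0$, then $|k,\mathbf n\rangle$ is stationary and $P_{jk}=\delta_{jk}$. Otherwise, in the sector of $\psi_k$, level $j\ge1$ couples to the upper level with strength $g_{jk}=\lambda_j(n_j+1-\delta_{jk})^{1/2}$. Only one combination of lower levels is coupled, so the evolution is a two-level Rabi oscillation. Set
\begin{eqnarray*}
\Omega_k^2=\sum_{j\ge1}g_{jk}^2,\qquad \mu_k=(\Omega_k^2+\Delta^2/4)^{1/2},\\
s_k=\frac{\sin\mu_kt}{\mu_k},\qquad d_k=e^{-i\Delta t/2}\left(\cos\mu_kt+\frac{i\Delta}{2}s_k\right).
\end{eqnarray*}
Then, for $j,k\ge1$,
\begin{eqnarray}
P_{00}=1-\Omega_0^2s_0^2,\qquad P_{j0}=g_{j0}^2s_0^2,\qquad P_{0k}=g_{kk}^2s_k^2,\nonumber\\
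P_{jk}=\left|\delta_{jk}+g_{jk}g_{kk}(d_k-1)/\Omega_k^2\right|^2. \label{prob}
\end{eqnarray}

The form (\ref{state}) survives decay when $\mathbf n=0$. Add the Lindblad operators $\sqrt{\kappa_j}\,\hat a_j$ and $\sqrt{\Gamma_j}\,|j\rangle\langle0|$. Before a jump, an initially excited atom is described by the unnormalized vector $\sum_{j\ge0}c_j|j,\mathbf e_j\rangle$, where $c_j(0)=\delta_{j0}$ and
\[
\dot c_0=-\Big(i\Delta+\frac12\sum_{j\ge1}\Gamma_j\Big)c_0-i\sum_{j\ge1}\lambda_jc_j,\qquad
\dot c_j=-\frac{\kappa_j}{2}c_j-i\lambda_jc_0 .
\]
Either jump with index $j$ leads to the stationary state $|j,\mathbf 0\rangle$. With the reservoirs traced out, the state is therefore again (\ref{state}). Now $P_{jk}=\delta_{jk}$ for $k\ge1$ and $P_{j0}=|c_j|^2/\sum_l|c_l|^2$, and the weights are replaced according to
\begin{equation}
\gamma_0\to\gamma_0\sum_l|c_l|^2,\qquad
\gamma_j\to\gamma_j+\gamma_0\int_0^t\left(\Gamma_j|c_0|^2+\kappa_j|c_j|^2\right)dt'. \label{decay}
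\end{equation}

The vectors $\mathbf e_j-\mathbf e_k$ with $j\ne k$ are nonzero and distinct. Tracing out the field thus gives
\begin{equation}
\tr_F|\psi_k\rangle\langle\psi_l|=u_{kk}\bar u_{ll}|k\rangle\langle l|+\delta_{kl}\sum_{j\ne k}P_{jk}|j\rangle\langle j|. \label{partial}
\end{equation}
Up to a diagonal unitary, the atomic state of $\sum_k\sqrt{r_k}\,e^{i\phi_k}\psi_k$ is then the $m\times m$ matrix $\sigma(r)$ with entries
\begin{equation}
\sigma(r)_{jj}=\sum_kP_{jk}r_k,\qquad
\sigma(r)_{jk}=\sqrt{P_{jj}P_{kk}\,r_jr_k}\quad(j\ne k). \label{sigma}
\end{equation}
We use this definition for all nonnegative vectors $r$. It is homogeneous of degree one.

\section{Derivation of the entanglement degree}

The state (\ref{state}) involves finitely many field states, so all spaces below are finite dimensional. Logarithms are natural, $\|X\|_p=(\tr|X|^p)^{1/p}$, and $1/p+1/q=1$. For $1<p\le\infty$ define
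\begin{equation}
\mathcal M_p(\rho)=\sup\sum_i\big\|\tr_F|\varphi_i\rangle\langle\varphi_i|\big\|_p,\qquad
E_p(\rho)=-q\ln\mathcal M_p(\rho). \label{def}
\end{equation}
The supremum runs over finite decompositions $\rho=\sum_i|\varphi_i\rangle\langle\varphi_i|$ into unnormalized vectors. This is the R\'enyi entanglement of formation, averaged in Arimoto's way \cite{Arimoto}. Since $1-\mathcal M_p$ is a convex roof of the type studied in \cite{Vidal}, $E_p$ does not increase under local operations and classical communication (LOCC). It vanishes exactly on separable states.

For $R\ge0$, let $F_N(R)$ be the largest fidelity $\|\sqrt{\rho^{\otimes N}}\sqrt{\rho'}\|_1^2$ over states $\rho'$ obtainable by LOCC from a maximally entangled state of Schmidt rank $\lfloor e^{NR}\rfloor$. To evaluate it we must control decompositions that entangle different copies. The next inequality does so.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $C$ be a positive semidefinite $m\times m$ matrix, $H=[H_{jk}]$ a positive semidefinite block matrix, and $B_j\ge0$ matrices of the same sizes as $H_{jj}$. For $1\le p\le\infty$ put $a_j=\|H_{jj}\|_p$ and $b_j=\|B_j\|_p$. Then}
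\begin{equation}
\big\|[C_{jk}H_{jk}+\delta_{jk}B_j]\big\|_p\le\big\|[C_{jk}\sqrt{a_ja_k}+\delta_{jk}b_j]\big\|_p. \label{main}
\end{equation}

The two sides agree at $p=1$, and comparing their derivatives there gives Wu's inequality \cite{Wu}. Our proof does not use that result.

Write $H_{jk}=X_jX_k^\dagger$, and pad with zeros so that all $X_j$ and $B_j$ are square and of one size. By continuity we may take $1<p<\infty$, $X_j$ invertible and $B_j>0$. Absorbing the factors $\sqrt{a_j}$ into $C$, we may also assume that $A_j=X_jX_j^\dagger$ has $\|A_j\|_p=1$. With
\[
B=\bigoplus_jB_j,\qquad \Sigma=[C_{jk}X_jX_k^\dagger]+B,\qquad \Sigma_0=C+\diag(b),
\]
we must show that $\|\Sigma\|_p\le\|\Sigma_0\|_p$. The ranges $p<2$ and $p\ge2$ are treated separately.

\medskip\noindent\emph{Proof for $1<p<2$.}
We bound a determinant by eigenvalue counts, each involving only one atomic level. The use of positive parts of a matrix pencil is in the spirit of Frenkel's integral formula \cite{Frenkel}.

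Choose vectors with $C_{jk}=\langle v_j|v_k\rangle$, and put $V_j=|v_j\rangle\langle v_j|$. For $s>0$, the identity $\det(I+XY)=\det(I+YX)$ gives
\begin{equation}
\Lambda(s):=\ln\frac{\det(s+\Sigma)}{\det(s+B)}=\ln\det\Big(I+\sum_jV_j\otimes T_j\Big), \label{det}
\end{equation}
where $T_j=X_j^\dagger(s+B_j)^{-1}X_j$. For $u\ge0$ define
\begin{eqnarray*}
\tau_j(u)=\frac1{u+b_j},\qquad K_j(u)=(u+b_j)A_j-B_j,\\
h_j(u)=\tau_j(u)^2\,\langle v_j|\Big(I+\sum_k\tau_k(u)V_k\Big)^{-1}|v_j\rangle\ge0 .
\end{eqnarray*}
The scalar case of (\ref{det}) reads $\det(u+\Sigma_0)=\det(I+\sum_k\tau_kV_k)\prod_j(u+b_j)$. Its logarithmic derivative gives
\begin{equation}
\sum_jh_j(u)=\sum_j(u+b_j)^{-1}-\tr(u+\Sigma_0)^{-1}. \label{sumh}
\end{equation}

Let $\#(Y>s)$ be the number of eigenvalues of $Y$ above $s$. We claim that
\begin{equation}
\Lambda(s)\ge\sum_j\int_0^\infty h_j(u)\,\#(K_j(u)>s)\,du. \label{count}
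\end{equation}
To see this, fix $s$ and truncate the eigenvalues of $T_j$ at $\tau_j(u)$:
\[
T_j^u=\min(T_j,\tau_j(u)),\qquad \ell(u)=\ln\det\Big(I+\sum_jV_j\otimes T_j^u\Big).
\]
The function $\ell$ is continuous, with $\ell(0)\le\Lambda(s)$ and $\ell(\infty)=0$. Except at finitely many points, $dT_j^u/du=-\tau_j^2\Pi_j$, where $\Pi_j$ is the spectral projector of $T_j$ above $\tau_j(u)$. Since $T_k^u\le\tau_kI$ and inversion reverses order,
\[
-\ell'(u)=\sum_j\tau_j^2\tr\Big[\Big(I+\sum_kV_k\otimes T_k^u\Big)^{-1}(V_j\otimes\Pi_j)\Big]\ge\sum_jh_j(u)\tr\Pi_j .
\]
The matrix $T_j$ has the same spectrum as $(s+B_j)^{-1/2}A_j(s+B_j)^{-1/2}$. By Sylvester's law of inertia, $\tr\Pi_j$ is the number of positive eigenvalues of $A_j-\tau_j(s+B_j)$, which is $\#(K_j(u)>s)$. Integration over $u$ proves (\ref{count}).

For $1<p<2$ there is a constant $k_p>0$ such that, for all $x\ge0$,
\begin{eqnarray}
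k_px^p&=&p\int_0^\infty s^{p-1}\Big[\frac xs-\ln\Big(1+\frac xs\Big)\Big]ds \label{int1}\\
&=&\int_0^\infty u^p\Big[\frac{x}{u^2}-\frac1u+\frac1{u+x}\Big]du. \label{int2}
\end{eqnarray}
The first line follows by scaling and the second by integration by parts. We also have
\[
\frac{\tr(\Sigma-B)}{s}=\sum_jC_{jj}\int_0^\infty u^{-2}\,\#(uA_j>s)\,du .
\]
Applying (\ref{int1}) to $\Sigma$ and $B$, and using (\ref{count}), we obtain
\begin{equation}
k_p(\tr\Sigma^p-\tr B^p)\le\sum_j\int_0^\infty ds\int_0^\infty du\;ps^{p-1}J_j(s,u), \label{double}
\end{equation}
where
\[
J_j(s,u)=C_{jj}u^{-2}\,\#(uA_j>s)-h_j(u)\,\#(K_j(u)>s).
\]

The double integral converges absolutely. Indeed, with eigenvalues $\varepsilon_i(\cdot)$ in decreasing order and $+$ denoting the positive part,
\[
\fl\int_0^\infty ps^{p-1}|J_j|\,ds\le|C_{jj}u^{-2}-h_j(u)|\,u^p+h_j(u)\sum_i\big|\varepsilon_i(uA_j)^p-\varepsilon_i(K_j(u))_+^p\big| .
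\]
This is $O(u^{p-2})$ as $u\to0$. As $u\to\infty$, we have $h_j=C_{jj}u^{-2}+O(u^{-3})$. Also, $K_j(u)-uA_j$ is constant, so corresponding eigenvalues differ by $O(1)$. The bound is therefore $O(u^{p-3})$ at infinity, and both ends are integrable.

We may thus integrate over $s$ first. The right-hand side of (\ref{double}) becomes
\[
\sum_j\int_0^\infty\left[C_{jj}u^{p-2}-h_j(u)\,\|K_j(u)_+\|_p^p\right]du .
\]
Since $(u+b_j)A_j\le K_j(u)_++B_j$, the triangle inequality gives $\|K_j(u)_+\|_p\ge u$. Together with (\ref{sumh}) and (\ref{int2}), this yields
\[
\fl k_p(\tr\Sigma^p-\tr B^p)\le\int_0^\infty u^p\Big[\frac{\tr C}{u^2}-\sum_jh_j(u)\Big]du=k_p\Big(\tr\Sigma_0^p-\sum_jb_j^p\Big).
\]
As $\tr B^p=\sum_jb_j^p$, this proves (\ref{main}) for $1<p<2$.

\medskip\noindent\emph{Proof for $2\le p<\infty$.}
We pass to the dual exponent $q\in(1,2]$, as King did for two blocks \cite{King}. Let $Z=[Z_{jk}]>0$ be a block matrix and define
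\[
y_{jk}=\tr(X_j^\dagger Z_{jk}X_k),\qquad \zeta_j=\|Z_{jj}\|_q,\qquad z=y+\diag(\zeta_j-y_{jj}).
\]
H\"older's inequality gives $y_{jj}\le\zeta_j$, so $z\ge y>0$. We shall prove that
\begin{equation}
\|z\|_q\le\|Z\|_q. \label{dual}
\end{equation}
This suffices, because for $Z=(\Sigma/\|\Sigma\|_p)^{p-1}$ we have $\|Z\|_q=1$ and
\[
\|\Sigma\|_p=\tr\Sigma Z=\tr Cy+\sum_j\tr B_jZ_{jj}\le\tr\Sigma_0z\le\|\Sigma_0\|_p\|z\|_q .
\]

We use the weighted geometric mean of positive definite matrices,
\[
G\,\sharp_\theta\,G'=G^{1/2}(G^{-1/2}G'G^{-1/2})^\theta G^{1/2},\qquad 0\le\theta\le1 .
\]
It is monotone in both arguments, and for injective $M$ it satisfies \cite{KA,Ando}
\begin{equation}
M^\dagger(G\,\sharp_\theta\,G')M\le(M^\dagger GM)\,\sharp_\theta\,(M^\dagger G'M). \label{trans}
\end{equation}
Applied to direct sums, (\ref{trans}) shows that a sum of means is at most the mean of the sums.

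Put $\theta=2-q$. Let $L$ and $R$ denote left and right multiplication, with the inner product $\langle W,W'\rangle=\tr W^\dagger W'$. Fix an index $k$, a vector $w\in\mathbb C^m$ and a matrix $D>0$ of the size of one block. We first show that the block column $W$ with blocks $w_jX_jX_k^\dagger$ satisfies
\begin{equation}
\langle W,(L_Z+R_D)^\theta W\rangle\le\langle w,(y+\|D\|_qI)^\theta w\rangle. \label{column}
\end{equation}

Set $G_j=X_j^\dagger X_j$, so that $\tr G_j^p=1$. Take a singular value decomposition $X_k^\dagger=\sum_\nu\sqrt{x_\nu}\,|e_\nu\rangle\langle f_\nu|$. Let $M$ send a family of vectors $\xi_\nu\in\mathbb C^m$ to the block column with blocks $\sum_\nu\xi_{\nu,j}X_j|e_\nu\rangle\langle f_\nu|$. This map is injective, and it sends $(\sqrt{x_\nu}\,w)_\nu$ to $W$. Orthogonality of the $f_\nu$ gives
\begin{eqnarray*}
M^\dagger M=\bigoplus_\nu\alpha_\nu,\qquad \alpha_\nu=\diag_j\langle e_\nu|G_j|e_\nu\rangle,\\
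M^\dagger L_ZM=\bigoplus_\nu y_\nu,\qquad (y_\nu)_{jl}=\langle e_\nu|X_j^\dagger Z_{jl}X_l|e_\nu\rangle .
\end{eqnarray*}
The operator $M^\dagger R_DM$ is diagonal in $j$. Its $j$th block is the compression of
\[
L_{G_j}R_D=L_{G_j^p}\,\sharp_{1/q}\,R_{D^q}
\]
to the span of the matrices $|e_\nu\rangle\langle f_\nu|$. The compressions of $L_{G_j^p}$ and $R_{D^q}$ to this span are diagonal. Hence (\ref{trans}) gives
\[
M^\dagger R_DM\le\bigoplus_\nu\delta_\nu,\qquad
\delta_\nu=\diag_j\left(\langle e_\nu|G_j^p|e_\nu\rangle^{1/p}\langle f_\nu|D^q|f_\nu\rangle^{1/q}\right),
\]
which is Ando's inequality for Hadamard products \cite{Ando}. Now $\sum_\nu y_\nu=y$, and H\"older's inequality gives
\[
\sum_\nu\delta_\nu\le\|D\|_qI,\qquad
\sum_\nu x_\nu^{p-1}\alpha_\nu=\diag_j\big(\tr G_k^{p-1}G_j\big)\le I .
\]
Apply (\ref{trans}) to $I\,\sharp_\theta\,(L_Z+R_D)$. Since $(p-1)(1-\theta)=1$, we find
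\begin{eqnarray*}
\langle W,(L_Z+R_D)^\theta W\rangle
&\le&\sum_\nu x_\nu\langle w,[\alpha_\nu\,\sharp_\theta\,(y_\nu+\delta_\nu)]w\rangle\\
&=&\sum_\nu\langle w,[(x_\nu^{p-1}\alpha_\nu)\,\sharp_\theta\,(y_\nu+\delta_\nu)]w\rangle\\
&\le&\langle w,[I\,\sharp_\theta\,(y+\|D\|_qI)]w\rangle .
\end{eqnarray*}
This is (\ref{column}).

To deduce (\ref{dual}), put $Z_0=\bigoplus_jZ_{jj}$ and $z_0=\diag(\zeta)$. For $0<s<1$ let
\[
\mathcal L_s=sL_Z+(1-s)R_{Z_0},\qquad \mathcal L'_s=sL_z+(1-s)R_{z_0}.
\]
Taylor's formula reads
\[
\fl x^q-x_0^q-qx_0^{q-1}(x-x_0)=q(q-1)(x-x_0)^2\int_0^1(1-s)[sx+(1-s)x_0]^{-\theta}ds .
\]
Sum it over the eigenvalues $x$ of $Z$ and $x_0$ of $Z_0$, weighted by the squared overlaps of their eigenvectors. The linear term vanishes because $\tr Z_0^{q-1}(Z-Z_0)=0$. Thus
\begin{equation}
\fl\tr Z^q-\sum_j\zeta_j^q=q(q-1)\int_0^1(1-s)\langle Z-Z_0,\mathcal L_s^{-\theta}(Z-Z_0)\rangle\,ds. \label{taylor}
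\end{equation}
The same identity holds with $z,z_0,\mathcal L'_s$ in place of $Z,Z_0,\mathcal L_s$.

Now let $w$ be any $m\times m$ matrix and put $W=[w_{jk}X_jX_k^\dagger]$. Then $\langle W,Z-Z_0\rangle=\langle w,z-z_0\rangle$. The operator $\mathcal L_s$ acts separately on each block column. Apply (\ref{column}) to column $k$, with $sZ$ in place of $Z$ and $D=(1-s)Z_{kk}$. Since $y\le z$ and $x^\theta$ is operator monotone, summing over $k$ gives $\langle W,\mathcal L_s^\theta W\rangle\le\langle w,(\mathcal L'_s)^\theta w\rangle$. Therefore
\begin{eqnarray*}
\langle Z-Z_0,\mathcal L_s^{-\theta}(Z-Z_0)\rangle
&\ge&2\,\mathrm{Re}\langle W,Z-Z_0\rangle-\langle W,\mathcal L_s^\theta W\rangle\\
&\ge&2\,\mathrm{Re}\langle w,z-z_0\rangle-\langle w,(\mathcal L'_s)^\theta w\rangle .
\end{eqnarray*}
The maximum of the last line over $w$ is $\langle z-z_0,(\mathcal L'_s)^{-\theta}(z-z_0)\rangle$. Substitution in (\ref{taylor}) gives (\ref{dual}) and completes the proof of Theorem 1. \hfill$\square$

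\medskip
We can now give the entanglement of the atom and the field.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\rho$ be the state (\ref{state}), with any number of levels and at any time. For $1<p\le\infty$,}
\begin{equation}
E_p(\rho)=-q\ln\max\Big\{\sum_i\pi_i\|\sigma(r^{(i)})\|_p\;:\;\sum_i\pi_ir^{(i)}=\gamma\Big\}, \label{Ep}
\end{equation}
\emph{where $\pi$ and the $r^{(i)}$ are probability vectors and $m$ terms suffice. For every finite-dimensional bipartite state $\omega$,}
\begin{equation}
E_p(\rho\otimes\omega)=E_p(\rho)+E_p(\omega). \label{add}
\end{equation}
\emph{For every $R\ge0$,}
\begin{equation}
\lim_{N\to\infty}-\frac1N\ln F_N(R)=\xi(R):=\sup_{1<p\le\infty}\frac{E_p(\rho)-R}{q}, \label{exponent}
\end{equation}
\emph{and $F_N(R)\le e^{-N\xi(R)}$ for every $N$. The exponent is positive exactly when $R$ is less than}
\begin{equation}
E_C(\rho)=E_F(\rho)=\min\Big\{\sum_i\pi_iS(\sigma(r^{(i)}))\;:\;\sum_i\pi_ir^{(i)}=\gamma\Big\}, \label{cost}
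\end{equation}
\emph{where $S$ is the von Neumann entropy.}

\medskip\noindent\emph{Proof of (\ref{Ep}).}
Every vector in a decomposition of $\rho$ is a superposition of the $\psi_k$. Its atomic spectrum is given by (\ref{sigma}), and the populations $r^{(i)}$ average to $\gamma$. Conversely, suppose that $\sum_i\pi_ir^{(i)}=\gamma$. The vectors $\sum_k\pm(r_k^{(i)})^{1/2}\psi_k$, with $i$ drawn from $\pi$ and independent uniform signs, then decompose $\rho$. The maximum is the upper concave envelope of a continuous function on an $(m-1)$-dimensional simplex. By Carath\'eodory's theorem it is attained with $m$ terms.

\medskip\noindent\emph{Proof of (\ref{add}).}
Product decompositions give $\mathcal M_p(\rho\otimes\omega)\ge\mathcal M_p(\rho)\mathcal M_p(\omega)$. For the converse let $\omega$ act on $A'F'$. Any decomposition of $\rho\otimes\omega$ has the form
\[
\varphi_i=\sum_k\psi_k\otimes\chi_{ik},\qquad \sum_i|\chi_{ik}\rangle\langle\chi_{ik}|=\gamma_k\omega .
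\]
By (\ref{partial}), the reduced state $\tr_{FF'}|\varphi_i\rangle\langle\varphi_i|$ is the block matrix in (\ref{main}), with
\[
C_{kl}=u_{kk}\bar u_{ll},\qquad H_{kl}=\tr_{F'}|\chi_{ik}\rangle\langle\chi_{il}|,\qquad B_j=\sum_{k\ne j}P_{jk}H_{kk}.
\]
Put $a_k^{(i)}=\|H_{kk}\|_p$. Since $\|B_j\|_p\le\sum_{k\ne j}P_{jk}a_k^{(i)}$, Theorem 1 bounds the $p$-norm of this reduced state by $\|\sigma(a^{(i)})\|_p$.

By (\ref{def}), $\sum_ia_k^{(i)}\le\gamma_k\mathcal M_p(\omega)$ for each $k$. Append one more nonnegative vector to the list $a^{(i)}$ to make these equalities. Homogeneity and (\ref{Ep}) then give
\[
\sum_i\|\sigma(a^{(i)})\|_p\le\mathcal M_p(\omega)\mathcal M_p(\rho),
\]
as required.

\medskip\noindent\emph{Proof of (\ref{exponent}).}
Let $K=\lfloor e^{NR}\rfloor$. The states obtainable by LOCC are the mixtures of vectors of Schmidt rank at most $K$ \cite{TH}. The largest squared overlap of $\varphi$ with such a unit vector is $f_K(\varphi)$, the sum of the $K$ largest eigenvalues of its reduced state. By Uhlmann's theorem, the square root of the fidelity is the maximum of $\sum_i|\langle\varphi_i|\varphi'_i\rangle|$ over decompositions $\{\varphi_i\}$ of $\rho^{\otimes N}$. Here $\{\varphi'_i\}$ is any fixed decomposition of $\rho'$, padded with zeros. Optimizing the norms of the $\varphi'_i$ by Cauchy--Schwarz gives
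\begin{equation}
F_N(R)=\sup\Big\{\sum_if_K(\varphi_i)\;:\;\sum_i|\varphi_i\rangle\langle\varphi_i|=\rho^{\otimes N}\Big\}, \label{fid}
\end{equation}
as in \cite{SKB} for $K=1$. H\"older's inequality bounds $f_K$ by $K^{1/q}$ times the $p$-norm of the reduced state. With (\ref{add}) this gives
\[
F_N(R)\le e^{NR/q}\mathcal M_p(\rho)^N
\]
for every $p$, and hence $F_N(R)\le e^{-N\xi(R)}$.

The matching lower bound uses the method of types, as in classical source coding \cite{CK}. Fix a finite pure-state ensemble $\mathcal E$ for $\rho$, with probabilities $\pi_i$ and Schmidt probabilities $Q_0(x|i)$. Put $Q_0(i,x)=\pi_iQ_0(x|i)$, and use $\mathcal E^{\otimes N}$ in (\ref{fid}).

A joint type $Q$ has probability at least $(N+1)^{-c}e^{-ND(Q\|Q_0)}$, where $D$ is the relative entropy and $c$ is the number of pairs $(i,x)$. Each of its conditional type classes contains at most $e^{NH_Q(X|I)}$ equally likely sequences, where $H_Q(X|I)$ is the conditional entropy. Keeping $K$ sequences therefore captures a fraction at least $\min(1,Ke^{-NH_Q(X|I)})$ of the class. It follows that
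\[
\fl\limsup_{N\to\infty}-\frac1N\ln F_N(R)\le\min_Q\max_{0\le\beta\le1}\left\{D(Q\|Q_0)+\beta[H_Q(X|I)-R]\right\},
\]
with $Q$ supported within the support of $Q_0$. The expression in braces equals
\[
D(Q_I\|\pi)-(1-\beta)H_Q(X|I)-\sum_{i,x}Q(i,x)\ln Q_0(x|i)-\beta R .
\]
It is convex in $Q$ and affine in $\beta$, so the minimum and maximum can be exchanged. The Gibbs variational principle, applied first to $Q(x|i)$ and then to $Q_I$, evaluates the minimum as $-\ln\Theta$, where
\[
\Theta(\beta,\mathcal E)=e^{\beta R}\sum_i\pi_i\|Q_0(\cdot|i)\|_{1/(1-\beta)} .
\]
The function $\Theta$ is affine in the ensemble. It is continuous and convex in $\beta\in[0,1]$, because a $p$-norm is log-convex in $1/p$. The minimax theorem \cite{Fan} therefore gives
\[
\sup_{\mathcal E}\min_\beta\Theta=\min_\beta\sup_{\mathcal E}\Theta=e^{-\xi(R)},
\]
where we identified $\beta$ with $1/q$. This proves (\ref{exponent}).

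\medskip\noindent\emph{Proof of (\ref{cost}).}
The expression for $E_F$ follows exactly as (\ref{Ep}) did. For a density matrix, $\|\sigma\|_p=e^{-S_p(\sigma)/q}$, where the R\'enyi entropy $S_p$ increases to $S$ as $p\downarrow1$. Jensen's inequality gives $E_p\le E_F$ for every state. In fixed dimension $S_p\to S$ uniformly, by Dini's theorem, so $E_p(\rho)\to E_F(\rho)$. These two facts show that $\xi(R)>0$ exactly when $R<E_F(\rho)$. Finally, (\ref{add}) gives
\[
NE_p(\rho)\le E_F(\rho^{\otimes N})\le NE_F(\rho).
\]
Let $p\downarrow1$ and use $E_C=\lim_NE_F(\rho^{\otimes N})/N$ \cite{HHT}. \hfill$\square$

\medskip
Theorem 1 also applies when the atom carries a message. A completely positive map covariant under all diagonal unitaries has the form \cite{SN}
\[
\Phi(Y)=[C_{jk}Y_{jk}]+\sum_{j\ne k}P_{jk}Y_{kk}|j\rangle\langle j|,\qquad C\ge0,\quad P_{jk}\ge0 .
\]
Let $\nu_p$ denote the largest output $p$-norm over input states. For every completely positive map $\Psi$,
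\begin{equation}
\nu_p(\Phi\otimes\Psi)=\nu_p(\Phi)\nu_p(\Psi),\qquad 1\le p\le\infty. \label{mult}
\end{equation}
Indeed, for a unit input $\sum_k|k\rangle|\chi_k\rangle$ take $H_{kl}=\Psi(|\chi_k\rangle\langle\chi_l|)$, so that $\sum_ka_k\le\nu_p(\Psi)$. Theorem 1 bounds the output norm by $\|\Phi([\sqrt{a_ja_k}])\|_p\le\nu_p(\Phi)\sum_ka_k$. Product inputs give the reverse inequality.

For a channel $\Phi$, the sandwiched R\'enyi capacity is
\[
\chi_p(\Phi)=\inf_\omega\,q\ln\nu_p\big(\omega^{-1/(2q)}\Phi(\cdot)\,\omega^{-1/(2q)}\big),
\]
where $\omega$ ranges over full-rank states. Any code of rate $R$ succeeds with probability at most $\exp\{-[NR-\chi_p(\Phi^{\otimes N})]/q\}$, and product codewords attain the exponent $\sup_{p>1}[R-\chi_p(\Phi)]/q$ \cite{WWY,MO}. The $p$th power of the norm above is convex in $\omega$ \cite{FL}, so covariance allows $\omega$ to be taken diagonal. Then (\ref{mult}) gives $\chi_p(\Phi^{\otimes N})\le N\chi_p(\Phi)$. The product-code exponent is thus the exact strong-converse exponent of every phase-covariant channel. This extends the qubit result of \cite{Fang} to all dimensions.

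We finish with an initially empty cavity, equal couplings and equal cavity decay rates. Write $\eta=P_{00}$ and $\epsilon=P_{j0}=(1-\eta)/(m-1)$. Let $w$ be the weight of $\psi_0$, given by (\ref{decay}) when decay is present. A rotation among the lower levels shows that the spectrum of $\sigma(r)$ depends only on $x=r_0$. It consists of $\epsilon x$, with multiplicity $m-2$, and
\[
\varepsilon_\pm(x)=\frac12\left[T(x)\pm\sqrt{T(x)^2-4\eta\epsilon x^2}\right],\qquad T(x)=1-(m-2)\epsilon x .
\]
For every $m$, equations (\ref{Ep}) and (\ref{cost}) then reduce to envelopes in one variable, evaluated at $x=w$. The corresponding entropy envelope occurs in the decay channels studied by Das \cite{Das}.

For $0\le c\le4\eta\epsilon$, the function $(T^2-cx^2)^{1/2}$ is a geometric mean of two nonnegative affine functions, so it is concave. For $c\le0$ it is convex. In particular, the largest eigenvalue $\varepsilon_+$ is concave, and
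\begin{equation}
E_\infty(\rho)=-\ln\varepsilon_+(w),\qquad F_N(0)=\varepsilon_+(w)^N .
\end{equation}
For $p=2$ the norm is $(T^2-cx^2)^{1/2}$ with $c=\epsilon[2\eta-(m-2)\epsilon]$. The envelope is the function itself or its chord, according to the sign of $c$. With $\eta_m=(m-2)/(3m-4)$,
\begin{equation}
E_2(\rho)=\left\{
\begin{array}{ll}
-\ln\left[T(w)^2-cw^2\right], & \eta\ge\eta_m,\\[4pt]
-2\ln\left[1-w+w\sqrt{\eta^2+(m-1)\epsilon^2}\right], & \eta\le\eta_m .
\end{array}\right.
\end{equation}
For three, four and five levels the crossover is at $\eta=1/5$, $1/4$ and $3/11$. Above it, optimal ensembles superpose the $\psi_k$. Below it, the mixture (\ref{state}) is itself optimal.

At resonance and without decay, $\eta=\cos^2(\sqrt{m-1}\,\lambda t)$. At its zeros the eigenvalues are affine in $x$, every envelope is a chord, and
\[
E_C=\gamma_0\ln(m-1),\qquad E_p=-q\ln\left[1-\gamma_0+\gamma_0(m-1)^{-1/q}\right].
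\]
The cost thus grows with the number of levels, in line with the trend reported for the mutual entropy in \cite{AWO}. The fidelity exponent behaves differently: for $\gamma_0<1$ it never exceeds $-\ln(1-\gamma_0)$, however many levels there are.

\section{Conclusion}

For a multilevel atom in a Fock field, the initial populations and the transition probabilities (\ref{prob}) determine the additive measures (\ref{Ep}), the entanglement cost (\ref{cost}) and the fidelity exponent (\ref{exponent}) at every rate. Decompositions that entangle different copies never improve this exponent. The question of atomic and cavity decay, raised in \cite{AWO}, is answered for these measures when the cavity is initially empty.

Three questions remain open here. The first is whether (\ref{main}) holds in reverse for $p<1$, which bears on the error exponent above the cost. The second concerns atoms prepared with coherences between levels, for which our argument gives only lower bounds on the entanglement. The third concerns coherent fields and decaying fields that initially contain photons, where the structure (\ref{partial}) is lost.

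\section*{References}
\begin{thebibliography}{99}
\bibitem{Bose} Bose S, Fuentes-Guridi I, Knight P L and Vedral V 2001 Subsystem purity as an enforcer of entanglement, arXiv:quant-ph/0103063
\bibitem{Akh} Akhtarshenas S J and Farsi M 2007 Negativity as entanglement degree of the Jaynes--Cummings model, arXiv:quant-ph/0702101
\bibitem{Quesada} Quesada N and Sanpera A 2013 Bound entanglement in the Jaynes--Cummings model, arXiv:1305.2604
\bibitem{AWO} Abdel-Aty M, Wahiddin M R B and Obada A-S F 2005 Entanglement manipulation for mixed states in a multilevel atom interacting with a cavity field, arXiv:quant-ph/0503106
\bibitem{HHT} Hayden P M, Horodecki M and Terhal B M 2001 \emph{J. Phys. A} \textbf{34} 6891
\bibitem{Hastings} Hastings M B 2009 \emph{Nature Phys.} \textbf{5} 255; Shor P W 2004 \emph{Commun. Math. Phys.} \textbf{246} 453
\bibitem{Tang} Tang Z, Zhu C, Bai G and Wang X 2026 Classical capacity and entanglement cost of the amplitude damping channel, arXiv:2609.28592
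\bibitem{OpenAI} OpenAI 2026 Classical capacity and entropy inequalities for generalized amplitude damping, preprint, github.com/openai/math
\bibitem{Fang} Fang K 2026 The classical capacity of generalized amplitude-damping channels and its strong-converse exponent, arXiv:2609.14621
\bibitem{Dong} Dong D-D, Song X-K, Ye L, Adesso G and Wang D 2026 Entanglement cost of an arbitrary state of two qubits, arXiv:2611.40180
\bibitem{AF} Adesso G and Fang K 2026 Entanglement cost of all qubit-qudit states, arXiv:2612.26557
\bibitem{QubitInput} Strong additivity of minimum output von Neumann entropy for all qubit-input channels 2026, arXiv:2612.35180
\bibitem{Wu} Wu P 2026 Classical communication over quantum channels: does entanglement help in nature?, arXiv:2610.40585
\bibitem{King} King C 2003 \emph{Commun. Math. Phys.} \textbf{242} 531
\bibitem{Audenaert} Audenaert K M R 2008 \emph{Linear Algebra Appl.} \textbf{428} 781
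\bibitem{Vuong} Vuong 2026 Schatten norm compression for two block rows, Zenodo preprint, as cited in \cite{AF}
\bibitem{Gao} Dong Y, Gao L, Ou F, Yao P and Zhou H 2026 Dimension-free approximate tensorization of quantum hypercontractivity for qudit depolarizing semigroups, arXiv:2606.17729
\bibitem{KingDiag} King C 2004 An application of a matrix inequality in quantum information theory, arXiv:quant-ph/0412046
\bibitem{KingDep} King C 2003 \emph{IEEE Trans. Inf. Theory} \textbf{49} 221
\bibitem{Arimoto} Arimoto S 1977 in \emph{Topics in Information Theory} (Amsterdam: North-Holland) p 41
\bibitem{Vidal} Vidal G 2000 \emph{J. Mod. Opt.} \textbf{47} 355
\bibitem{Frenkel} Frenkel P E 2023 \emph{Quantum} \textbf{7} 1102
\bibitem{KA} Kubo F and Ando T 1980 \emph{Math. Ann.} \textbf{246} 205
\bibitem{Ando} Ando T 1979 \emph{Linear Algebra Appl.} \textbf{26} 203
\bibitem{TH} Terhal B M and Horodecki P 2000 \emph{Phys. Rev. A} \textbf{61} 040301
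\bibitem{SKB} Streltsov A, Kampermann H and Bru\ss\ D 2010 \emph{New J. Phys.} \textbf{12} 123004
\bibitem{CK} Csisz\'ar I and K\"orner J 2011 \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems} 2nd edn (Cambridge: Cambridge University Press)
\bibitem{Fan} Fan K 1953 \emph{Proc. Natl Acad. Sci. USA} \textbf{39} 42
\bibitem{SN} Singh S and Nechita I 2021 \emph{Quantum} \textbf{5} 519
\bibitem{WWY} Wilde M M, Winter A and Yang D 2014 \emph{Commun. Math. Phys.} \textbf{331} 593
\bibitem{MO} Mosonyi M and Ogawa T 2017 \emph{Commun. Math. Phys.} \textbf{355} 373
\bibitem{FL} Frank R L and Lieb E H 2013 \emph{J. Math. Phys.} \textbf{54} 122201
\bibitem{Das} Das S 2026 Classical capacity of quantum channels: optimal signals and regularization, arXiv:2612.29236
\end{thebibliography}

\end{document}
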